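\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{re}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\tm}{\widetilde m}
\newcommand{\tu}{\widetilde u}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}

\title[Sobolev stability of DP solitary waves]{The sharp Sobolev range for the orbital stability of smooth Degasperis--Procesi solitary waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The smooth solitary waves of the Degasperis--Procesi equation are known to be orbitally stable in $L^2$, among solutions with positive momentum, and in $H^3$. We determine all $s\ge0$ for which they are orbitally stable in $H^s$ among such solutions: this happens if and only if $s<3/2$ or $s>5/2$. In both ranges the distance to the orbit is bounded for all time by a constant multiple of its initial value, and for $s<3/2$ no smallness is required. For $3/2\le s\le5/2$ a generic solution is unbounded in $H^s$. The sign condition is automatic near the wave when $s>5/2$ and cannot be removed when $1/2\le s<3/2$. The proof rests on a family of exact, coercive conservation laws centered at the solitary wave.
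\end{abstract}

\maketitle

\section{Introduction}

The Degasperis--Procesi (DP) equation \cite{DP},
\begin{equation}\label{DPm}
m_t+2ku_x+3mu_x+um_x=0,\qquad m\triangleq u-u_{xx},\quad x\in\R,
\end{equation}
is an integrable model for shallow water waves \cite{CL,DHH}, as are the Korteweg--de Vries (KdV) and Camassa--Holm (CH) equations. The three models differ in what their conservation laws control. For KdV there is a conserved energy at the level of each $H^s$, $s\ge-1$ \cite{KT,KVZ}. The CH equation conserves the $H^1$ norm, which is the norm in which its smooth solitons are stable \cite{CS}. The quadratic invariant of the DP equation controls only the $L^2$ norm, and the classical local invariants say nothing directly about $H^1$.

What is known about DP solitary waves depends on the parameter $k$.
\begin{itemize}
\item For $k=0$ the waves are peakons. Their stability in $L^2$ was proved by Lin and Liu \cite{LL}; see also Khorbatly and Molinet \cite{KM}.
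\item For $k>0$ the waves are smooth. Li, Liu and Wu proved spectral stability \cite{LLW1} and then orbital stability \cite{LLW2}: if $u_0\in H^s$, $s>3/2$, satisfies $m_0+\frac{2k}3>0$ and is close enough to the wave in $L^2$, then the solution stays within $\epsilon$ of the orbit in $L^2$ and within $O(\epsilon^{2/3})$ in $L^\infty$. Lafortune and Pelinovsky \cite{LP} proved orbital stability in $H^3$. Linear asymptotic stability in weighted spaces was obtained by Deng, Johnson and Lafortune \cite{DJL}.
\end{itemize}
In this paper we take $k>0$ and decide the question of orbital stability in the class of \cite{LLW2} for every Sobolev index $s\geq0$. The waves are provided by the following result.

\begin{theorem}[Existence \cite{LLW1}]\label{t:exist}
For $c>2k>0$, equation \eqref{DPm} has a solution $\phi(x-ct)$ whose profile is smooth, even, decreasing on $(0,\infty)$, tends to zero at infinity, and satisfies $0<\phi<c-2k$.
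\end{theorem}

We work with the nonlocal form of the equation,
\begin{equation}\label{DP}
u_t+\partial_x\Big(\tfrac12u^2+p*\big(\tfrac32u^2+2ku\big)\Big)=0,\qquad p(x)=\tfrac12e^{-|x|},
\end{equation}
which conserves
\[
S(u)=\frac12\int u\,(1-\partial_x^2)(4-\partial_x^2)^{-1}u\,dx,\qquad
H(u)=-\frac16\int\big(u^3+6k\,u\,(4-\partial_x^2)^{-1}u\big)\,dx .
\]
We call $w\triangleq u-u_{xx}+\frac{2k}3$ the momentum of $u$, and set
\[
\cP^s\triangleq\{u\in H^s(\R)\mid w\ge0\text{ as a distribution}\},\qquad
d_s(u)\triangleq\inf_{x_0\in\R}\|u-\phi(\cdot-x_0)\|_{H^s}.
\]
Every $u_0\in\cP^0$ generates a unique global solution $u\in C(\R;L^2)\cap L^\infty(\R;W^{1,\infty})$; see Section \ref{s:2}. It is the usual strong solution if $u_0\in\cP^s$ with $s>3/2$. Our main result is the following.

\begin{theorem}[Sharp range of orbital stability]\label{t:main}
Let $c>2k>0$ and $s\ge0$.
\begin{enumerate}
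\item[(i)] If $0\le s<3/2$, there is $C=C(s,c,k)$ such that, for every $u_0\in\cP^s$,
\begin{equation}\label{e:main}
\sup_{t\in\R}d_s(u(t))\le C\,d_s(u_0).
\end{equation}
\item[(ii)] If $s>5/2$, there are $\delta,C>0$ such that every $u_0\in H^s$ with $d_s(u_0)\le\delta$ belongs to $\cP^s$ and satisfies \eqref{e:main}.
\item[(iii)] If $3/2\le s\le5/2$, the data for which $\sup_{t\ge0}\|u(t)\|_{H^s}=\infty$ form a dense $G_\delta$ subset of $\cP^s$. Moreover, for every $\delta>0$ there is $u_0\in H^\infty$ with $\inf w_0>0$ such that
\[
\|u_0-\phi\|_{H^s}<\delta,\qquad\sup_{t\ge0}d_s(u(t))>1/\delta .
\]
\end{enumerate}
\end{theorem}

In particular, the waves are stable in $H^1$ in this class, although they are unstable in $H^2$. The linear modulus in \eqref{e:main} is plainly optimal. We also obtain the optimal form of the $L^\infty$ bound of \cite{LLW2}.

\begin{coro}[Sharp uniform estimate]\label{c:inf}
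If $u_0\in\cP^0$ and $d_0(u_0)\le1$, then
\[
\sup_{t\in\R}\inf_{x_0\in\R}\|u(t)-\phi(\cdot-x_0)\|_{L^\infty}\le C\,d_0(u_0)^{4/5}.
\]
The exponent $4/5$ cannot be increased.
\end{coro}

The sign condition in part (i) is necessary as soon as $H^s$ excludes jumps.

\begin{theorem}[Instability without the sign condition]\label{t:sign}
Let $1/2\le s<3/2$ and $\delta>0$. There are $T>0$ and a solution $u\in C([0,T];H^\infty)$ of \eqref{DP} with $\|u(0)-\phi\|_{H^s}<\delta$ and $\|u(T)\|_{H^{1/2}}>1/\delta$.
\end{theorem}

\begin{re}
Thus, for unrestricted perturbations, the wave is stable if $s>5/2$ and unstable if $1/2\le s\le5/2$. We do not treat sign-changing momentum for $0\le s<1/2$, where solutions would have to be continued past wave breaking.
\end{re}

\begin{re}
The case $s=0$ of Theorem \ref{t:main} is a quantitative form of the theorem of \cite{LLW2}, and we use the coercivity lemma of that paper to prove it. The case $s=3$ is a quantitative form of the DP case of \cite{LP}. Near the zero solution, Feola, Giuliani and Pasquali \cite{FGP} studied the control of Sobolev norms by local conservation laws. Their small-data bound is stated for $s\ge2$. Part (iii), which also applies near zero, shows that $s>5/2$ is needed there.
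\end{re}

Our plan is to upgrade stability from $L^2$ to $H^s$ by superposing conserved quantities over the spectral parameter. This idea comes from the work of Koch and Tataru \cite{KT,KT2} and of Killip, Visan and Zhang \cite{KV,KVZ} on KdV and NLS. The Lax pair, its Riccati form and the reciprocal coordinate are due to Degasperis, Holm and Hone \cite{DHH}. Three difficulties have to be dealt with.
\begin{itemize}
\item For $s<3/2$ the momentum is only a measure, and the spectral problem is not perturbative at any value of the parameter. We use an exact coercive identity relative to the wave, a maximal function bound, and a dyadic recursion which converges precisely when $s<3/2$.
\item For $s>5/2$ the spectral problem is quasilinear, and the usual hierarchy does not supply an energy at every integer index; the one for $H^4$ is missing. We construct an energy for each real $s>5/2$ in the reciprocal coordinate, with the wave as a critical point.
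\item For $3/2\le s\le5/2$ the mechanism of growth has to be compatible with $w\geq0$. A perturbation that is small in $H^{5/2}$ can make $w$ vanish on an interval. Such an interval is compressed without bound somewhere, and the compression amplifies a second perturbation placed inside it.
\end{itemize}
Short-time norm inflation in $H^{3/2}$, without a sign condition, was proved in \cite{GLMY}. The category argument in (iii) is of the kind used by Hani \cite{Ha}.

Section \ref{s:2} contains the well-posedness theory, the conservation laws and the \emph{a priori} estimate for $s<3/2$. The stability statements are proved in Section \ref{s:3}, and the instability statements in Section \ref{s:4}.

\section{Well-posedness and \emph{a priori} estimates}\label{s:2}

After rescaling $u$ and $t$, we assume from now on that $k=3/2$. Then $c>3$ and $w=1+m$. We write $\|\cdot\|$ for the $L^2$ norm, $\cP^\infty=\bigcap_s\cP^s$, and $\cP^\infty_+$ for the elements of $\cP^\infty$ with $w>0$. Mollifying and multiplying by a constant slightly less than one shows that $\cP^\infty_+$ is dense in every $\cP^s$. A bar marks quantities associated with $\phi$. The equation and the orbit of $\phi$ are invariant under $(t,x)\mapsto(-t,-x)$.

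Put $v=c-\phi\in(3,c)$. The profile equation and its first integral \cite[Section 3]{LLW2} read
\begin{equation}\label{e:prof}
\begin{gathered}
\bar w=c^3/v^3,\qquad (vv')^2=v^4-2(1+c)v^3+(c^2+3c)v^2-c^3,\\
(v^2)''=4v^2-6(1+c)v+2(c^2+3c).
\end{gathered}
\end{equation}
In particular $\phi$ is a Schwartz function, and $(4-\partial_x^2)(c^2-v^2)=6(1+c)\phi$.

\begin{prop}[Smooth solutions {\cite{Y}, \cite[Section 2]{LLW2}}]\label{p:wp}
Each $u_0\in H^\infty$ generates a unique maximal solution, smooth in time with values in $H^\infty$. It continues as long as $u_x$ stays bounded. If $q_t=u(t,q)$ and $q(0,x)=x$, then
\begin{equation}\label{e:w}
w(t,q(t,x))\,q_x(t,x)^3=w_0(x).
\end{equation}
If $u_0\in\cP^\infty$, the solution is global.
\end{prop}

Conservation of $S$ gives $\|u(t)\|\le2\|u_0\|$. For $u\in\cP^0$ the formula $1+u=p*w$ gives $|u_x|\le1+u$. Hence $1+u$ varies by at most a factor $e^{l}$ on an interval of length $l$, and so
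\begin{equation}\label{e:U}
|u_x|\le1+u,\qquad C_R^{-1}\le1+u\le C_R\qquad\text{if }u\in\cP^0,\ \|u\|\le R .
\end{equation}
For two Lipschitz solutions in $L^2$, an integration by parts gives
\begin{equation}\label{e:diff}
\Big|\frac d{dt}\|u-\tu\|^2\Big|\le C\big(1+\|u\|_{L^\infty}+\|\tu\|_{W^{1,\infty}}\big)\|u-\tu\|^2 .
\end{equation}
Therefore the flow on $\cP^\infty$ extends to an $L^2$-continuous flow on $\cP^0$, with the uniqueness property stated in the introduction. Truncation in frequency shows that $\|\cdot\|_{H^s}$ and $d_s$ are lower semicontinuous on $L^2$. It thus suffices to prove \eqref{e:main} for data in $\cP^\infty_+$.

The next lemma sharpens the $L^\infty$--$L^2$ estimates used in \cite{KM,LLW2}.

\begin{lemma}[$L^\infty$--$L^2$ estimate]\label{l:inf}
If $\phi+h\in\cP^0$ and $\|h\|\le R$, then $\|h\|_{L^\infty}\le C_R\|h\|^{4/5}$.
\end{lemma}

\begin{proof}
By \eqref{e:U}, $h''=h-w+\bar w\le M$ for some $M=M(R)$. Fix $x_0$ and $l>0$. The function $g(x)=h(x_0+x)-Mx^2/2$ is concave, so
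\[
\tfrac12\big(g(x)+g(-x)\big)\le g(0)\le2g(x)-g(2x).
\]
Averaging over $x\in[0,l]$ gives $|h(x_0)|\lesssim l^{-1/2}\|h\|+Ml^2$. Take $l=\|h\|^{2/5}$.
\end{proof}

We now introduce the conservation laws. Throughout,
\[
\lambda>1,\qquad\e=1/\lambda,\qquad z=\lambda^3-\lambda .
\]
A function $\psi>0$ solves the spectral problem
\begin{equation}\label{e:spec}
\psi'''-\psi'=zw\psi
\end{equation}
if and only if $\rho=\psi'/\psi-\lambda$ solves
\begin{equation}\label{e:ric}
F(\rho)\triangleq\rho''+3\lambda\rho'+(3\lambda^2-1)\rho+3\rho\rho'+3\lambda\rho^2+\rho^3=zm .
\end{equation}

\begin{prop}[Conservation laws]\label{p:ric}
For $u\in\cP^\infty$, equation \eqref{e:ric} has a unique solution $\rho\in H^\infty$, which depends smoothly on $m$. Let $r=\lambda+\rho$ and $\psi=\exp\int_0^xr$. Then $\psi,\psi',\psi'',\psi'''$ are positive. Along the flow,
\begin{equation}\label{e:rt}
r_t=\partial_x\big(z^{-1}(r_x+r^2)-ur+u_x\big),
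\end{equation}
and the quantity
\[
E_\lambda(u)\triangleq\int(r-\lambda)^2(r+2\lambda)\,dx
\]
is conserved. On $\cP^\infty_+$, so is $E_\infty(u)\triangleq\int(w-3w^{1/3}+2)\,dx$.
\end{prop}

\begin{proof}
As $|x|\to\infty$, equation \eqref{e:spec} tends to an equation with the characteristic root $\lambda$ and two roots of negative real part. By the standard theory of asymptotically hyperbolic linear systems, the solutions decaying at $-\infty$ form a line, and those decaying at $+\infty$ form a plane. This proves uniqueness.

For $j\geq0$, the derivative of $F:H^{j+2}\to H^j$ at any point is a compact perturbation of the invertible operator $\partial_x^2+3\lambda\partial_x+3\lambda^2-1$. Both characteristic roots of this operator have negative real part, so no nonzero solution of the linearized equation decays at $-\infty$. Hence $F$ is a local diffeomorphism everywhere. This gives smooth dependence, and solvability for small $m$.

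Apply this to $m$ cut off to a neighborhood of $\pm\infty$. We get solutions $\psi_\pm$ of \eqref{e:spec} on two half-lines, with $\psi_\pm'/\psi_\pm-\lambda\in H^\infty$ there. Continue $\psi_-$ to a solution $\psi$ on $\R$. The functions $\psi,\psi',\psi''$ are positive near $-\infty$, and they stay positive because $\psi'''=\psi'+zw\psi$ and $w\ge0$. Near $+\infty$, $\psi$ is a multiple of $\psi_+$ plus an exponentially decaying solution. The multiple is nonzero since $\psi$ increases. Thus $\rho\in H^\infty$.

Let $\mathcal L=\partial_x^3-\partial_x-zw$ and $B=z^{-1}\partial_x^2-u\partial_x+u_x$. Using $w_t+uw_x+3u_xw=0$, one computes
\[
\mathcal L\,(\partial_t-B)=(\partial_t-B+3u_x)\,\mathcal L .
\]
So $(\partial_t-B)\psi$ solves \eqref{e:spec}. It decays at $-\infty$, hence equals $C(t)\psi$. Dividing by $\psi$ and differentiating gives \eqref{e:rt}. By \eqref{e:ric},
\begin{equation}\label{e:dens}
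(r-\lambda)^2(r+2\lambda)=zm-(3\lambda^2-1)\rho-\partial_x\big(\rho_x+\tfrac32r^2\big).
\end{equation}
We also have $m_t=-\partial_x(uw+2u+u^2-u_x^2)$. Therefore the time derivative of \eqref{e:dens} is the $x$-derivative of a function with equal limits at $\pm\infty$, and $E_\lambda$ is conserved. The same argument applies to $E_\infty$, because $\partial_tw^{1/3}+\partial_x(uw^{1/3})=0$.
\end{proof}

The expansion of $E_\lambda$ about the wave can be computed exactly. Set
\[
A=(\lambda^2-1)(1+c\lambda^2),\qquad
\Gamma=\frac{A+z^2v^2}{A+z^2c^2},\qquad
\mu(\e)=\frac{z^2c^2}{A+z^2c^2}=\frac{c^2(1-\e^2)}{c^2(1-\e^2)+\e^2(c+\e^2)} .
\]
Note that $0<\mu<1$ and $1-\Gamma=\mu\,(1-v^2/c^2)$.

\begin{lemma}[Relative energy identity]\label{l:rel}
We have
\begin{equation}\label{e:rbar}
\bar r=\frac{z\,(1+c+Av+zvv')}{A+z^2v^2}.
\end{equation}
For $u=\phi+h\in\cP^\infty$ and $\tm\triangleq w-\bar w=h-h''$,
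\begin{gather}
E_\lambda(u)-E_\lambda(\phi)=z\mu\int\Big(1-\frac{v^2}{c^2}\Big)\tm\,dx+\int(r-\bar r)^2\Big(\Gamma\,(r+2\bar r)-\tfrac32\Gamma'\Big)dx,\label{e:rel}\\
\int(c^2-v^2)\,\tm\,dx=6(1+c)\big(S(u)-S(\phi)-S(h)\big).\label{e:lin}
\end{gather}
\end{lemma}

\begin{proof}
For the traveling wave, \eqref{e:rt} integrates to
\[
\bar\psi''+zv\bar\psi'=(A+1+zv')\bar\psi .
\]
Differentiate this, eliminate $\bar\psi''$, and compare with \eqref{e:spec}, using $\bar w=1+c-v+v''$. The result is \eqref{e:rbar}.

Write $\Delta=A+z^2v^2$ and $N=z(1+c+Av)$, so that $\bar r=(N+\Delta'/2)/\Delta$. The constant $K=A(A+1)z^{-2}-c^2-3c$ satisfies $AK=(1+c)^2+z^2c^3$. With \eqref{e:prof}, this gives
\[
N^2-\tfrac14\Delta'^2=z^2\Delta\,\big(K+2(1+c)v-v^2\big).
\]
By \eqref{e:prof} again, the function
\[
\Delta''-3\bar r\Delta'+(3\bar r^2-1)\Delta=\Delta''-\Delta+3\big(N^2-\tfrac14\Delta'^2\big)/\Delta
\]
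is constant. Evaluating it at infinity, we find that $\gamma=1-\Gamma$ solves
\[
\gamma''-3\bar r\gamma'+(3\bar r^2-1)\gamma=3(\bar r^2-\lambda^2).
\]
The difference $d=r-\bar r$ satisfies
\begin{equation}\label{e:d}
d''+3(\bar rd)'+(3\bar r^2-1)d+\tfrac32(d^2)'+3\bar rd^2+d^3=z\tm .
\end{equation}
Multiply by $\gamma$ and integrate by parts to obtain
\[
\int3(\bar r^2-\lambda^2)\,d=z\int\gamma\tm+\tfrac32\int\gamma'd^2-\int\gamma\,(3\bar rd^2+d^3).
\]
Since $E_\lambda(u)-E_\lambda(\phi)=\int\big(3(\bar r^2-\lambda^2)d+3\bar rd^2+d^3\big)$, this is \eqref{e:rel}. Finally, \eqref{e:lin} follows from $c^2-v^2=6(1+c)(4-\partial_x^2)^{-1}\phi$.
\end{proof}

We next compare the last term of \eqref{e:rel} with a linear norm of $h$. Let
\[
D=\e\partial_x,\qquad\bar b=\e\bar r,\qquad a=\e(r-\bar r),\qquad e_\lambda=a^2(1+|a|),\qquad\nu_\lambda=(1+D)^{-2}\tm .
\]
By \eqref{e:rbar}, $\bar b=c/v+O(\e)$, and the $x$-derivatives of $\bar b$ are bounded uniformly for large $\lambda$. Moreover $9/c^2\le\Gamma\le1$, $|\Gamma'|\lesssim1$ and $r>0$. So there is a power of two $\lambda_0$ such that
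\begin{equation}\label{e:coer}
\e^3(r-\bar r)^2\Big(\Gamma\,(r+2\bar r)-\tfrac32\Gamma'\Big)\asymp e_\lambda\qquad\text{for }\lambda\ge\lambda_0 .
\end{equation}
We may enlarge $\lambda_0$ in the next proof. No constant below depends on $u$ or $\lambda$.

\begin{lemma}[Upper bound]\label{l:up}
For $u\in\cP^\infty$ and $\lambda\ge\lambda_0$, we have $\int e_\lambda\,dx\lesssim\|\nu_\lambda\|^2$.
\end{lemma}

\begin{proof}
In this proof we use the variable $X=\lambda x$, and primes denote $\partial_X=D$. Let $\mathsf M\nu$ be the uncentered Hardy--Littlewood maximal function of $\nu=\nu_\lambda$. We claim that
\begin{equation}\label{e:max}
|a|\lesssim\mathsf M\nu,\qquad a^2\lesssim1+\mathsf M\nu .
\end{equation}
These give $e_\lambda\lesssim(\mathsf M\nu)^2$, and the lemma then follows from the maximal theorem.

The spectral operator of the wave factors as
\[
D^3-\e^2D-(1-\e^2)\bar w=\mathcal T\,(D-\bar b),\qquad\mathcal T=D^2+\bar bD+\bar b^2+2\bar b'-\e^2 .
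\]
Hence $\mathcal T(a\psi)=(1-\e^2)\tm\psi$. If $\mathcal Tf=0$, the positive form $W=f'^2+\bar bff'+\bar b^2f^2$ satisfies $W'\le-(\bar b-C\e)W\le-W/2$. So the forward Green function $G(X,Y)$, $Y\le X$, of $\mathcal T$ obeys
\[
G(X,X)=0,\qquad\partial_YG(X,X)=-1,\qquad|\partial_Y^jG(X,Y)|\lesssim e^{-(X-Y)/4}\quad(j\le2).
\]
Since $a\psi$ and its derivative vanish at $-\infty$, variation of constants and two integrations by parts give
\[
\frac{a(X)\psi(X)}{1-\e^2}=\nu(X)\psi(X)+\int_{-\infty}^X\nu(Y)\,(1-\partial_Y)^2\big[G(X,Y)\psi(Y)\big]\,dY .
\]
As $\psi$ is increasing, the integrand is bounded by a constant times
\[
|\nu(Y)|\Big(e^{-(X-Y)/4}\psi(X)+\psi'(Y)+(X-Y)\psi''(Y)\Big).
\]
The first term contributes at most $C\,\mathsf M\nu(X)\psi(X)$. For the other two we use $\psi'',\psi'''>0$ and Fubini's theorem:
\begin{align*}
\int_{-\infty}^X|\nu|\,\psi'\,dY&\le\mathsf M\nu(X)\int_{-\infty}^X(X-Y)\psi''\,dY=\mathsf M\nu(X)\,\psi(X),\\
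\int_{-\infty}^X|\nu|\,(X-Y)\psi''\,dY&\le\mathsf M\nu(X)\int_{-\infty}^X(X-Y)^2\psi'''\,dY=2\,\mathsf M\nu(X)\,\psi(X).
\end{align*}
This proves the first bound in \eqref{e:max}.

Because $\psi''$ is positive and increasing, $\psi'^2\le2\psi\psi''$ and $\psi''(X-1)\le2\psi(X)$. Integrating \eqref{e:spec} over $[X-1,X]$, we get
\[
(a+\bar b)^2=\frac{\psi'^2}{\psi^2}\le2\Big(3+\int_{X-1}^Xw\,dY\Big).
\]
Testing $w=\bar w+(1+D)^2\nu\ge0$ against a bump function shows that the last integral is $\lesssim1+\mathsf M\nu(X)$. This proves the second bound.
\end{proof}

The reverse inequality is not available at a single scale, because $w$ may concentrate. It holds after summation over scales. Below, $\sum_\lambda$ runs over the powers of two $\lambda\ge\lambda_0$.

\begin{lemma}[Lower bound]\label{l:low}
For $u\in\cP^\infty$ and $0<s<3/2$,
\[
\sum_\lambda\lambda^{2s-4}\|\nu_\lambda\|^2\lesssim\|h\|^2+\sum_\lambda\lambda^{2s-4}\int e_\lambda\,dx .
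\]
\end{lemma}

\begin{proof}
Equation \eqref{e:d} reads
\begin{equation}\label{e:a}
(1-\e^2)\tm=D^2a+D\big(3\bar ba+\tfrac32a^2\big)+(3\bar b^2-\e^2)a+3\bar ba^2+a^3 .
\end{equation}
Let $w_I$ be the mean of $w$ on a dyadic interval $I$. Call $I$ heavy if $w_I>M$, where $M$ is a large constant. Define
\[
w^\sharp_\lambda=\sum_{|I|=1/\lambda,\ I\text{ heavy}}w_I\mathbf 1_I,\qquad B_\lambda=\|w_\lambda^\sharp\|^2 .
\]
Let $P$ denote convolution with $\lambda e^{-\lambda|x|/2}$. From \eqref{e:a} we have $|\nu_\lambda|\lesssim|a|+P|a|+Pe_\lambda$. From $w\ge0$ we have $|\nu_\lambda|\lesssim1+Pw\lesssim1+Pw_\lambda^\sharp$. Together these give
\[
|\nu_\lambda|\lesssim|a|+P|a|+\min(Pe_\lambda,1)+Pw^\sharp_\lambda .
\]
Since $\min(Pe_\lambda,1)^2\le Pe_\lambda$, it follows that
\begin{equation}\label{e:nuB}
\|\nu_\lambda\|^2\lesssim\int e_\lambda\,dx+B_\lambda .
\end{equation}

Let $|I|=1/\lambda$. Test \eqref{e:a} against a nonnegative bump function equal to one on $I$ and supported in $3I$. This gives $w_I\le C+C\lambda\int_{3I}e_\lambda$. If $M\ge2C$, the heavy intervals of length $1/\lambda$ therefore have total length $\lesssim\int e_\lambda$.

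The two children of a heavy interval $I$ contribute at most $2|I|w_I^2$ to the next sum, because their means are nonnegative and add up to $2w_I$. A heavy child of an interval that is not heavy has mean at most $2M$. Hence
\begin{equation}\label{e:rec}
B_\lambda\le2B_{\lambda/2}+C\int e_\lambda\,dx\qquad(\lambda>\lambda_0).
\end{equation}
At the initial scale, testing $w=\bar w+h-h''$ gives $w_I\le3\|\bar w\|_{L^\infty}+C\|h\|_{L^2(3I)}$. So $B_{\lambda_0}\lesssim\|h\|^2$ if $M\ge6\|\bar w\|_{L^\infty}$.

Multiply \eqref{e:rec} by $\lambda^{2s-4}$ and sum over a finite range of $\lambda$. Since $2\cdot2^{2s-4}<1$, the first term on the right can be absorbed. Together with \eqref{e:nuB}, this proves the lemma.
\end{proof}

\begin{prop}[\emph{A priori} $H^s$ estimate]\label{p:Hs}
Let $0<s<3/2$ and $u_0\in\cP^\infty$. For all $t,x_0\in\R$,
\[
\|u(t)-\phi(\cdot-x_0)\|_{H^s}\lesssim\|u_0-\phi\|_{H^s}+\|u(t)-\phi(\cdot-x_0)\| .
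\]
\end{prop}

\begin{proof}
Apply Lemma \ref{l:rel} to $h=u(t,\cdot+x_0)-\phi$ and to $h_0=u_0-\phi$. The functionals $E_\lambda$ and $S$ are conserved and translation invariant. By \eqref{e:coer} and Lemma \ref{l:up},
\[
\int e_\lambda[h]\,dx\lesssim\int e_\lambda[h_0]\,dx+S(h)\lesssim\|\nu_\lambda[h_0]\|^2+\|h\|^2 .
\]
Multiply by $\lambda^{2s-4}$, sum, and use Lemma \ref{l:low}. It remains to note that
\[
\sum_\lambda\lambda^{2s-4}\|\nu_\lambda[h]\|^2=\int\sum_\lambda\frac{\lambda^{2s}(1+\xi^2)^2}{(\lambda^2+\xi^2)^2}\,|\hat h(\xi)|^2\,d\xi\asymp\|h\|_{H^s}^2\qquad\text{for }0<s<2. \qedhere
\]
\end{proof}

\section{Orbital stability of Degasperis--Procesi solitons}\label{s:3}

The wave is a critical point of $Q=H+cS$, and
\begin{equation}\label{e:Q}
Q(\phi+h)-Q(\phi)=\tfrac12(L_ch,h)-\tfrac16\int h^3\,dx,\qquad L_c=c-\phi-(3c+3)(4-\partial_x^2)^{-1}.
\end{equation}
Let $S'(\phi)=(1-\partial_x^2)(4-\partial_x^2)^{-1}\phi$. We use the following fact, which places the problem in the framework of \cite{GSS}.

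\begin{lemma}[Coercivity {\cite[Section 3]{LLW2}}]\label{l:coer}
There is $\alpha>0$ such that $(L_ch,h)\ge\alpha\|h\|^2$ whenever $h\in L^2$ and $(h,\phi')=(h,S'(\phi))=0$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{t:main}(i)]
Let $u_0\in\cP^\infty$. We first take $s=0$ and put $\delta=\|u_0-\phi\|$. Since $d_0(u(t))\le2\delta+3\|\phi\|$, we may assume that $\delta$ is small.

As long as $d_0(u(t))$ is small, the infimum defining it is attained at some $x(t)$, and $h=u(t,\cdot+x(t))-\phi$ is orthogonal to $\phi'$. Conservation of $S$ gives $|(h,S'(\phi))|\lesssim\delta+\|h\|^2$. We remove from $h$ its component along $S'(\phi)$, which is also orthogonal to $\phi'$. Then Lemma \ref{l:coer}, Lemma \ref{l:inf} and conservation of \eqref{e:Q} yield
\[
\|h\|^2\lesssim\delta^2+\|h\|^4+\|h\|^{14/5}.
\]
The function $t\mapsto d_0(u(t))=\|h\|$ is continuous, so $d_0(u(t))\lesssim\delta$ for all $t$.

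For $0<s<3/2$, Proposition \ref{p:Hs} now gives
\[
d_s(u(t))\lesssim\|u_0-\phi\|_{H^s}+d_0(u(t))\lesssim\|u_0-\phi\|_{H^s}.
\]
In both cases, taking the infimum over translates of $u_0$ gives \eqref{e:main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:inf}]
The bound follows from part (i) and Lemma \ref{l:inf}. For sharpness, take $u_0=\phi+\beta l^2\zeta(\cdot/l)$, where $\zeta\in C_c^\infty$, $\zeta(0)=1$ and $0<l\le1$. If $\beta>0$ is small, then $u_0\in\cP^\infty_+$ for all such $l$. We have $d_0(u_0)\lesssim l^{5/2}$. On the other hand $u_0(0)=\max\phi+\beta l^2$, so the $L^\infty$ distance from $u_0$ to the orbit is at least $\beta l^2$.
\end{proof}

We turn to $s>5/2$ and put $\sigma=s-2>1/2$. For $u\in\cP^\infty_+$ define the reciprocal coordinate $y$ and the function $\theta=\theta[u]\in H^\infty$ by
\[
y(x)=\int_0^xw^{1/3},\qquad\theta(y(x))=\tfrac13\log w(x).
\]
Conversely $x(y)=\int_0^ye^{-\theta}$, so every $\theta\in H^\infty$ arises in this way. A translation of $u$ translates $\theta$, and $\bar\theta$ is a Schwartz function.

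\begin{lemma}[Change of variables]\label{l:cv}
Let $\sigma>1/2$. If $\|w-\bar w\|_{H^\sigma}$ is small enough, then $\|\theta-\bar\theta\|_{H^\sigma}\asymp\|w-\bar w\|_{H^\sigma}$.
\end{lemma}

\begin{proof}
The derivative $y'$ is bounded below, and $y'-1$ is bounded in $H^\sigma$. Hence $\|f\circ y\|_{H^\beta}\asymp\|f\|_{H^\beta}$ for $0\le\beta\le\sigma$. For $\beta\le1$ this follows by interpolation. For larger $\beta$ it follows by induction from the chain rule, since multiplication by $y'$ is an isomorphism of $H^{\beta-1}$. Now write
\[
(\theta-\bar\theta)\circ y=\frac13\log\frac w{\bar w}-\frac{y-\bar y}{\jb x^2}\int_0^1\jb x^2\,\bar\theta'\big(\bar y+\varsigma(y-\bar y)\big)\,d\varsigma .
\]
The functions $\log(w/\bar w)$ and $(y-\bar y)'=w^{1/3}-\bar w^{1/3}$ are $O(\|w-\bar w\|_{H^\sigma})$ in $H^\sigma$. As $(y-\bar y)(0)=0$, so is $\jb x^{-2}(y-\bar y)$. The integral is bounded in $H^{\lceil\sigma\rceil}$, by the chain rule and the decay of $\bar\theta$. This proves $\|\theta-\bar\theta\|_{H^\sigma}\lesssim\|w-\bar w\|_{H^\sigma}$.

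For the converse, apply the same argument to
\[
(w-\bar w)\circ x=e^{3\theta}-e^{3\bar\theta}-(\bar w\circ x-\bar w\circ\bar x).\qedhere
\]
\end{proof}

The main step is the following proposition. We prove it at the end of the section.

\begin{prop}[Higher energies]\label{p:high}
Let $\sigma>1/2$. There are $\tau\in(1/2,\sigma)$ and a $C^2$ functional $\mathcal R$, with bounded second derivative, on the ball $\mathcal B=\{\theta\mid\|\theta\|_{H^\tau}<\|\bar\theta\|_{H^\tau}+1\}$, such that
\[
\cE(\theta)\triangleq\big\||\partial_y|^\sigma\theta\big\|^2+\mathcal R(\theta)
\]
has the following properties.
\begin{enumerate}
\item[(a)] It is translation invariant. For a solution in $\cP^\infty_+$, the value $\cE(\theta[u(t)])$ is the same at all times at which $\theta[u(t)]\in\mathcal B$.
\item[(b)] The function $\bar\theta$ is a critical point of $\cE$ in $H^\sigma$.
\end{enumerate}
\end{prop}

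\begin{proof}[Proof of Theorem \ref{t:main}(ii)]
Since $\bar w\ge1$ and $H^\sigma\subset L^\infty$, data close to the orbit in $H^s$ have $w_0>0$. Let $u_0\in\cP^\infty_+$ with $\delta=\|u_0-\phi\|_{H^s}$ small, and define $h=h(t)$ as in the proof of (i). Then $\|h\|\lesssim\delta$. We have
\[
\|\phi(\cdot-x_0)-\phi\|_{H^s}\lesssim\min(1,|x_0|)\lesssim\|\phi(\cdot-x_0)-\phi\|,
\]
so the translate that is closest in $L^2$ satisfies $\|h\|_{H^s}\asymp d_s(u(t))$.

Suppose that $d_s(u(t))$ is below a fixed small constant, and put $\vartheta=\theta[\phi+h]-\bar\theta$. Proposition \ref{p:high}(b) gives
\[
\cE(\bar\theta+\vartheta)-\cE(\bar\theta)=\big\||\partial_y|^\sigma\vartheta\big\|^2+O\big(\|\vartheta\|_{H^\tau}^2\big).
\]
By (a) and Lemma \ref{l:cv}, the left side is $O(\delta^2)$. Using Lemma \ref{l:cv} with both exponents $\sigma$ and $\tau$, we obtain
\[
\|h\|_{H^s}\lesssim\delta+\|h\|_{H^{\tau+2}}.
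\]
Since $\tau+2<s$, interpolation gives $\|h\|_{H^s}\lesssim\delta+\|h\|\lesssim\delta$. The function $t\mapsto d_s(u(t))$ is continuous, so this bound holds for all $t$ when $\delta$ is small.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:high}]
Choose $\eta\in(0,1)$ with $\sigma-\eta/4>1/2+\eta$. Then choose $\tau\in[\sigma-\eta/4,\sigma)$ larger than every integer less than $\sigma$. Thus
\begin{equation}\label{e:wiener}
\|\jb\xi^\eta\hat f\|_{L^1}\lesssim\|f\|_{H^\tau}.
\end{equation}
Let $\theta=\theta[u]\in\mathcal B\cap H^\infty$, and let $\omega=e^{-2\theta}-1$. The map $\theta\mapsto\omega$ is smooth on $H^\tau$, with derivatives bounded on $\mathcal B$. We consider $0<\e\le\e_0$, where $\e_0$ is small and will be fixed in Step 3. Constants written $C$ do not depend on $\e_0$.

\smallskip
\emph{Step 1. A series for $E_\lambda$.}
Define
\[
\theta_\flat=(1+\e\partial_y)^{-1}\theta,\qquad\chi=\theta-\theta_\flat=\e\partial_y\theta_\flat,\qquad
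g=\e e^{-\theta_\flat}\frac{\psi_x}\psi,\qquad f=\e^2e^{-2\theta_\flat}\frac{\psi_{xx}}\psi .
\]
Since $\partial_x=e^\theta\partial_y$, the spectral problem \eqref{e:spec} becomes
\begin{equation}\label{e:sys}
\begin{aligned}
\e g_y&=e^{-\chi}(f-g^2)-\chi g,\\
\e f_y&=(1-\e^2)e^{2\chi}+(\e^2+\e^2\omega)e^\chi g-e^{-\chi}fg-2\chi f .
\end{aligned}
\end{equation}
The point of this normalization is that $\theta$ enters only through the small quantities $\chi$ and $\e^2\omega$. For $V=(g-1,f-1)$ the system has the form
\[
(\e\partial_y+\mathbf A)V=\mathbf N(\chi,\e^2\omega,V),\qquad\mathbf A=\begin{pmatrix}2&-1\\1-\e^2&1\end{pmatrix}.
\]
Here $\mathbf N$ is entire, depends polynomially on the parameter $\e^2$, and contains neither a constant term nor a term linear in $V$ alone. At $\e=0$ the eigenvalues of $\mathbf A$ are $(3\pm i\sqrt3)/2$. So $(\e\partial_y+\mathbf A)^{-1}$ is convolution with a kernel that is uniformly bounded in $L^1$.

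We solve the system by iteration, as a power series in $(\chi,\e^2\omega)$. Replace the inverse operator by a bound $C$, and the Taylor coefficients of $\mathbf N$ by bounds on their absolute values for $|\e|\le1$. The resulting scalar system has a solution that is analytic near the origin, by the implicit function theorem, and this solution majorizes the series. In the algebra $L^2\cap L^\infty$ we have $\|\chi\|_{L^2\cap L^\infty}+\|\e^2\omega\|_{L^2\cap L^\infty}\lesssim\e^\eta$. Hence the series converges there for small $\e_0$, and its part of degree at least two also converges in $L^1$. The sum belongs to $H^1$, so it produces a solution of \eqref{e:spec} that decays at $-\infty$. It is therefore the pair $(g,f)$ defined above.

Write $e^{-\chi}g=1+\sum_{n\ge1}G_n$, with $G_n$ of degree $n$ in $(\chi,\e^2\omega)$. Adding the two linearized equations shows that $(3-\e^2)G_1-\e^2\omega$ is the derivative of a function that vanishes at infinity. We insert $dx=e^{-\theta}dy$ and $\e r\,dx=e^{-\chi}g\,dy$ in \eqref{e:dens} and integrate. This gives
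\begin{equation}\label{e:ser}
\e^3E_\lambda(u)=(1-\e^2)E_\infty-\e^2\int(1-e^{-\theta})^2\,dy-(3-\e^2)\sum_{n\ge2}\int G_n\,dy,
\end{equation}
where $E_\infty=\int(e^{2\theta}+2e^{-\theta}-3)\,dy$.

\smallskip
\emph{Step 2. The multilinear terms.}
The term of degree $n$ in \eqref{e:ser} is a sum of at most $2^n$ forms
\begin{equation}\label{e:T}
T(\e)=\int_{\xi_1+\dots+\xi_n=0}M(\e;\xi)\prod_{j=1}^n\hat f_j(\xi_j),\qquad f_j\in\{\theta,\omega\}.
\end{equation}
The symbol $M$ contains a factor $i\e\xi_j/(1+i\e\xi_j)$ for each $\theta$, and a factor $\e^2$ for each $\omega$. The remaining factor is a polynomial in $\e^2$ and in the entries of the matrices $(i\e\sum_{j\in I}\xi_j+\mathbf A)^{-1}$, $I\subset\{1,\dots,n\}$. Let $K=1+\sum|\xi_j|$. These matrices are uniformly bounded on the set
\[
\mathcal O=(0,\e_0]\cup\{\e\in\mathbb C\mid|\e|\le\e_0/K\},
\]
and they are holomorphic in the disk. By the same majorant, the remaining factor is bounded by $C^n$ on $\mathcal O$.

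Take the term with $n=2$ and $f_1=f_2=\theta$, and set the parameter $\e^2$ equal to zero in it while keeping $\e\xi$ fixed. We call the result the principal term. It has the form $\int\kappa(\e\xi)|\hat\theta|^2\,d\xi$ with $\kappa$ even. All that is left in degree two has symbol $O(|\e|^2)$ on $\mathcal O$.

To identify $\kappa$, compare the second-order Taylor terms of the two sides of \eqref{e:ser} at $\theta=0$. To first order $m=3\theta$, so by \eqref{e:ric} the left side has the symbol
\[
\frac{27(1-\e^2)^2}{|3-\e^2-\e^2\xi^2+3i\e\xi|^2}.
\]
The right side has the symbol $3+\kappa(\e\xi)+O(\e^2)$. Letting $\e\to0$ with $\e\xi$ fixed, we find $3+\kappa(\e\xi)=3/(1+\zeta+\zeta^2)$, where $\zeta=\e^2\xi^2/3$. Thus
\begin{equation}\label{e:split}
\e^3E_\lambda=\int\frac{3|\hat\theta|^2}{1+\zeta+\zeta^2}\,d\xi+\Big[(1-\e^2)E_\infty-3\|\theta\|^2-\e^2\|1-e^{-\theta}\|^2\Big]+\sum T(\e),
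\end{equation}
where the sum is over the non-principal forms.

Each factor $f_j$ contributes at most $C\min(1,|\e|\jb{\xi_j})\le C(|\e|\jb{\xi_j})^\eta$ to $M$. Label the frequencies so that $|\xi_1|\ge|\xi_2|\ge\cdots$. Then every non-principal symbol, including those with $n=2$, satisfies
\begin{equation}\label{e:M}
|M(\e;\xi)|\le B|\e|^\eta\quad\text{on }\mathcal O,\qquad B=C^n\e_0^{\eta(n-3)}\prod_{j\ge3}\jb{\xi_j}^\eta .
\end{equation}
Since the frequencies add up to zero, we also have $K\lesssim n\jb{\xi_2}$.

\smallskip
\emph{Step 3. Superposition over $\e$.}
Let $N=\lfloor2\sigma\rfloor$. For a function $\Phi$ on $(0,\e_0]$ with an expansion $\Phi(\e)=\sum_{j\le N}\Phi_j\e^j+O(\e^{N+1})$, define
\[
\Lambda\Phi=
\begin{cases}
\Phi_{2\sigma}&\text{if $\sigma$ is an integer and }\sigma\not\equiv2\pmod3,\\[4pt]
\displaystyle\int_0^{\e_0}\e^{-2\sigma-1}\Big(\Phi(\e)-\sum_{j\le N}\Phi_j\e^j\Big)d\e&\text{otherwise.}
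\end{cases}
\]

Consider first the principal term. We have
\[
\frac1{1+\zeta+\zeta^2}=1-\zeta+\zeta^3-\zeta^4+\zeta^6-\cdots .
\]
In the first case of the definition, $\Lambda$ maps this function to a nonzero multiple of $|\xi|^{2\sigma}$. In the second case, $\sigma$ lies in an interval $(3l,3l+1)$ or $(3l+1,3l+3)$ with $l\geq0$ an integer. The Taylor remainder is then, respectively,
\[
-\frac{\zeta^{3l+1}(1+\zeta)}{1+\zeta+\zeta^2}\qquad\text{or}\qquad\frac{\zeta^{3l+3}}{1+\zeta+\zeta^2}.
\]
It has one sign and is $O(\zeta^{\sigma_-})$, where $\sigma_-\le\tau$ is the left endpoint of the interval. Its integral against $\e^{-2\sigma-1}d\e$ over $(0,\infty)$ converges and is a nonzero multiple of $|\xi|^{2\sigma}$. So in both cases
\begin{equation}\label{e:princ}
\Lambda\frac3{1+\zeta+\zeta^2}=c_\sigma|\xi|^{2\sigma}+O_{\e_0}\big(\jb\xi^{2\tau}\big),\qquad c_\sigma\ne0 .
\end{equation}

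Next consider a non-principal symbol, and let $\varrho=\e_0/K$. By \eqref{e:M} and Cauchy's estimates, $|M_j|\le B\varrho^{\eta-j}$. The Taylor remainder of order $N$ is therefore
\[
\lesssim B\varrho^\eta(\e/\varrho)^{N+1}\quad\text{for }\e\le\varrho/2,\qquad\qquad
\lesssim B\e^\eta+B\varrho^\eta(\e/\varrho)^N\quad\text{for }\varrho/2\le\e\le\e_0 .
\]
Since $\eta<2\sigma$ and $N\le2\sigma<N+1$, we obtain
\[
|\Lambda M|\le C_{\e_0}B\,K^{2\sigma-\eta}\log(2K)\le C_{\e_0}B\,n^{2\sigma}\jb{\xi_1}^\tau\jb{\xi_2}^\tau .
\]
There are at most $n^2$ choices for the two largest frequencies. We estimate the corresponding factors in $L^2$, and the others by \eqref{e:wiener}. This gives
\begin{equation}\label{e:LT}
|\Lambda T|\le C_{\e_0}\,(C\e_0^\eta)^n\prod_{j=1}^n\|f_j\|_{H^\tau}.
\end{equation}
We now fix $\e_0$ so small that $\sum\Lambda T$ converges, as a power series in $(\theta,\omega)\in H^\tau\times H^\tau$, on a ball of twice the radius needed for $\theta\in\mathcal B$.

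The same estimates hold with $K^{N+1}$ in place of $K^{2\sigma-\eta}\log(2K)$, if the two factors of highest frequency are measured in $H^{N+1}$. They show that, for $\theta\in\mathcal B\cap H^\infty$, the function \eqref{e:split} has an expansion of the required form and that $\Lambda$ may be applied term by term. The bracket in \eqref{e:split} contributes a fixed linear combination of three functionals that are smooth on $H^\tau$, with derivatives bounded on $\mathcal B$. By \eqref{e:princ} and \eqref{e:LT},
\[
\cE_0(\theta)\triangleq c_\sigma^{-1}\Lambda\big(\e^3E_{1/\e}\big)=\big\||\partial_y|^\sigma\theta\big\|^2+\mathcal R_0(\theta),
\]
where $\mathcal R_0$ is $C^2$ on $\mathcal B$ with bounded second derivative. Property (a) holds for $\cE_0$ because it holds for every $E_\lambda$.

\smallskip
\emph{Step 4. The critical point.}
Let $\vartheta\in C_c^\infty$, and let $u_\alpha$ correspond to $\bar\theta+\alpha\vartheta$. Near each end of the line, its momentum $w_\alpha$ is a translate of $\bar w$ by an amount depending smoothly on $\alpha$. So $\alpha\mapsto w_\alpha-\bar w$ is smooth with values in every $H^j$. Let $\dot w$ be its derivative at $\alpha=0$. By \eqref{e:prof},
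\[
\partial_\alpha E_\infty(u_\alpha)\big|_{\alpha=0}=\int(1-\bar w^{-2/3})\,\dot w\,dx=\int(1-v^2/c^2)\,\dot w\,dx .
\]
The last term of \eqref{e:rel} is $O(\alpha^2)$. Hence
\[
\partial_\alpha\big(\e^3E_{1/\e}(u_\alpha)\big)\big|_{\alpha=0}=(1-\e^2)\mu(\e)\,\partial_\alpha E_\infty(u_\alpha)\big|_{\alpha=0}.
\]
Differentiating \eqref{e:T} replaces one factor by $\vartheta$ or by $-2e^{-2\bar\theta}\vartheta$. The bounds of Step 3 therefore show that $\Lambda$ commutes with $\partial_\alpha$. As $\mu$ is analytic at $0$, the functional
\[
\cE=\cE_0-c_\sigma^{-1}\,\Lambda\big((1-\e^2)\mu\big)\,E_\infty
\]
is well defined and has the required form. It satisfies (a), and it satisfies (b) by the density of $C_c^\infty$ in $H^\sigma$.
\end{proof}

\section{Orbital instability}\label{s:4}

For a smooth solution, let $Z=u_x(t,q)$. Differentiating \eqref{DP} gives
\begin{equation}\label{e:Z}
Z_t=-Z^2+\Pi(t,q),\qquad\partial_tq_x=Zq_x,\qquad\Pi\triangleq(1-p*)\big(\tfrac32u^2+3u\big).
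\end{equation}
We shall use logarithmic cutoffs $\Xi_l\in C_c^\infty(-\sqrt l,\sqrt l)$, for small $l>0$, with
\[
0\le\Xi_l\le1,\qquad\Xi_l=1\text{ on }[-l,l],\qquad\|\Xi_l\|_{H^{1/2}}\lesssim|\log l|^{-1/2}.
\]
They are the traces on a line of the usual radial cutoffs in $H^1(\R^2)$.

\begin{lemma}[Compression of a vacuum]\label{l:vac}
Let $u_0\in\cP^\infty$, and suppose that $w_0=0$ on $[x_1,x_2]$, where $x_1<x_2$. Then
\[
\inf\{q_x(t,x)\mid t\ge0,\ x_1<x<x_2\}=0 .
\]
\end{lemma}

\begin{proof}
Suppose that $q_x\ge c_0>0$ on this set. By \eqref{e:w} and \eqref{e:U}, we have $u_{xx}=1+u\ge c_1>0$ on $[q(t,x_1),q(t,x_2)]$, with $c_1$ independent of $t$. For $x$ in the right half of $[x_1,x_2]$, it follows that
\[
\partial_t\log\frac{q_x(t,x)}{q_x(t,x_1)}=Z(t,x)-Z(t,x_1)\ge\tfrac12c_0c_1(x_2-x_1).
\]
Hence $q(t,x_2)-q(t,x_1)$ grows exponentially. This is impossible because $u$ is bounded.
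\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}(iii)]
The set $\cP^s$ is closed in $H^s$. For $N>0$ let
\[
\mathcal U_N=\{u_0\in\cP^s\mid\sup_{t\ge0}\|u(t)\|_{H^s}>N\}.
\]
This set is open in $\cP^s$, because the flow is continuous in $L^2$ and the $H^s$ norm is lower semicontinuous. We show that it is dense. The first assertion then follows from Baire's theorem, and the second from the density of $\cP^\infty_+$.

Since $s-2\le1/2$, replacing a smooth momentum $w_0$ by $(1-\Xi_l)w_0$ is a small perturbation in $H^{s-2}$. It therefore suffices to approximate a datum $u_0\in\cP^\infty$ whose momentum vanishes on an interval $[x_1,x_2]$. Fix $\delta>0$. By Lemma \ref{l:vac}, we can choose $T>0$ and $x_0\in(x_1,x_2)$ such that $J=q_x(T,x_0)\le1/2$ is as small as we wish.

Take $\zeta\in C_c^\infty(-1,1)$ with $\zeta\ge0$ and $\int\zeta=1$. Define $u_0^l\in\cP^\infty$ by
\[
w_0^l=w_0+\frac{\delta\beta_l}l\,\zeta\Big(\frac{\cdot-x_0}l\Big),\qquad
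\beta_l=\begin{cases}l^{s-3/2},&s>3/2,\\|\log l|^{-1/2},&s=3/2.\end{cases}
\]
By Plancherel's theorem, $\|u_0^l-u_0\|_{H^s}\le C\delta$ with $C=C(s)$.

The added mass $\delta\beta_l$ tends to zero with $l$, so $u_0^l\to u_0$ in $L^2\cap W^{1,\infty}$. By \eqref{e:U} and \eqref{e:diff}, the solutions $u^l$ are uniformly Lipschitz and converge to $u$ uniformly on $[0,T]\times\R$. Hence $q^l\to q$ and $\Pi^l(t,q^l)\to\Pi(t,q)$ uniformly. Gronwall's inequality in \eqref{e:Z} then gives $q^l_x\to q_x$ uniformly.

For small $l$ we thus have $q_x^l(T,\cdot)\le2J\le1$ on $[x_0-l,x_0+l]$. The image of this interval lies within distance $l$ of $x_l=q^l(T,x_0)$. By \eqref{e:w},
\[
\int_{x_l-l}^{x_l+l}w^l(T)\,dx=\int_{x_0-l}^{x_0+l}\frac{w_0^l}{q_x^l(T,\cdot)^2}\,dx\ge\frac{\delta\beta_l}{4J^2},
\]
and $w^l(T)$ vanishes on the rest of a neighborhood of $x_l$ whose size does not depend on $l$.

We test $m^l(T)=w^l(T)-1$ against $\Theta_l(\cdot-x_l)$. If $s>3/2$, we take $\Theta_l=\Theta(\cdot/l)$, where $\Theta\in C_c^\infty$, $\Theta=1$ on $[-1,1]$ and $\int\Theta=0$. If $s=3/2$, we take $\Theta_l=\Xi_l$. In both cases $\|\Theta_l\|_{H^{2-s}}\lesssim\beta_l$ and $\int\Theta_l=o(\beta_l)$; the mean-zero condition is what gives the first bound at $s=5/2$. We conclude that
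\[
\liminf_{l\to0}\|u^l(T)\|_{H^s}\ge C^{-1}\delta J^{-2},\qquad C=C(s).
\]
If $J$ is small enough, then $u_0^l\in\mathcal U_N$ for small $l$. Since $\delta$ was arbitrary, $\mathcal U_N$ is dense.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:sign}]
We let a steep rarefaction spread out and then reverse time. Fix $\zeta\in C_c^\infty(-2,2)$ with $0\le\zeta\le1$ and $\zeta=1$ on $[-1,1]$. For $\alpha,l\in(0,1]$, let $\tu$ be the solution with initial value
\[
\tu_0=\phi+\alpha f_l,\qquad f_l(x)=\zeta(x)\arctan(x/l).
\]
All constants below are independent of $\alpha$ and $l$. We have $\|\tu_0\|+\|\tu_0\|_{L^\infty}\le C$ and $\tu_0'\ge-C$.

The derivative of $\tu$ along characteristics is $-p_x*(\frac32\tu^2+3\tu)$, which is bounded by conservation of $S$. So $\tu$ and $\Pi$ are bounded in $L^2\cap L^\infty$ for $t\le1$, as long as the solution exists. By \eqref{e:Z},
\begin{equation}\label{e:qx}
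\partial_t^2q_x=\Pi(t,q)\,q_x,\qquad q_x|_{t=0}=1,\qquad\partial_tq_x|_{t=0}=\tu_0' .
\end{equation}
Thus $q_x=1+O(t^2)+t\,(1+O(t^2))\,\tu_0'$. There is a fixed $T\in(0,1)$ such that
\[
q_x\ge\tfrac12\big(1+t\max(\tu_0',0)\big)\qquad\text{for }0\le t\le T.
\]
For each $l$, the slope $Z=\partial_tq_x/q_x$ therefore stays bounded, and $\tu$ exists on $[0,T]$.

We claim that $\tu(T)-\tu_{xx}(T)$ is bounded in $L^1+L^2$. On $[-1,1]$ the function $f_l'$ is positive, and it is monotone on each half of the interval. By \eqref{e:w},
\[
\int_{q(T,[-1,1])}|w(T)|\,dx=\int_{-1}^1\frac{|w_0|}{q_x(T,\cdot)^2}\,dx\lesssim1+\int_{-1}^1\frac{\alpha|f_l''|}{(1+\alpha f_l')^2}\,dx\lesssim1,
\]
and $q(T,[-1,1])$ has bounded length. For $|x|>1$, the functions $\tu_0'$ and $w_0-1$ are bounded in $L^2\cap L^\infty$. By \eqref{e:qx}, $q_x\asymp1$ there and $q_x-1$ is bounded in $L^2$. So \eqref{e:w} bounds $w(T)-1$ in $L^2$ on the complement of $q(T,[-1,1])$. This proves the claim.

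It follows that $\tu(T)$ is bounded in $H^{s_1}$ for any fixed $s_1\in(s,3/2)$. Comparing $\tu$ with the traveling wave by \eqref{e:diff} gives $\|\tu(T)-\phi(\cdot-cT)\|\lesssim\alpha$. By interpolation,
\[
\|\tu(T)-\phi(\cdot-cT)\|_{H^s}\lesssim\alpha^{1-s/s_1}.
\]
Fix $\alpha$ so that the left side is less than $\delta$ for every $l$. As $l\to0$, the function $f_l$ converges in $L^2$ to a function with a jump, so $\|\tu_0\|_{H^{1/2}}\to\infty$. For small $l$, the solution $u(t,x)=\tu(T-t,cT-x)$ has the required properties.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CL} A. Constantin and D. Lannes, The hydrodynamical relevance of the Camassa--Holm and Degasperis--Procesi equations, \emph{Arch. Ration. Mech. Anal.} 192 (2009), 165--186.

\bibitem{CS} A. Constantin and W. Strauss, Stability of the Camassa--Holm solitons, \emph{J. Nonlinear Sci.} 12 (2002), 415--422.

\bibitem{DHH} A. Degasperis, D. D. Holm and A. N. W. Hone, A new integrable equation with peakon solutions, \emph{Theoret. and Math. Phys.} 133 (2002), 1463--1474.

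\bibitem{DP} A. Degasperis and M. Procesi, Asymptotic integrability, in \emph{Symmetry and Perturbation Theory (Rome, 1998)}, World Scientific, 1999, 23--37.

\bibitem{DJL} S. Deng, M. A. Johnson and S. Lafortune, Linear asymptotic stability of the smooth 1-solitons for the Degasperis--Procesi equation, arXiv:2604.03060.

\bibitem{FGP} R. Feola, F. Giuliani and S. Pasquali, On the integrability of Degasperis--Procesi equation: control of the Sobolev norms and Birkhoff resonances, arXiv:1802.00035.

\bibitem{GSS} M. Grillakis, J. Shatah and W. Strauss, Stability theory of solitary waves in the presence of symmetry I, \emph{J. Funct. Anal.} 74 (1987), 160--197.

\bibitem{GLMY} Z. Guo, X. Liu, L. Molinet and Z. Yin, Ill-posedness of the Camassa--Holm and related equations in the critical space, arXiv:1805.02377.

\bibitem{Ha} Z. Hani, Long-time instability and unbounded Sobolev orbits for some periodic nonlinear Schr\"odinger equations, arXiv:1210.7509.

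\bibitem{KM} B. Khorbatly and L. Molinet, On the orbital stability of the Degasperis--Procesi antipeakon-peakon profile, arXiv:1912.10895.

\bibitem{KV} R. Killip and M. Visan, Orbital stability of KdV multisolitons in $H^{-1}$, arXiv:2009.06746.

\bibitem{KVZ} R. Killip, M. Visan and X. Zhang, Low regularity conservation laws for integrable PDE, \emph{Geom. Funct. Anal.} 28 (2018), 1062--1090.

\bibitem{KT} H. Koch and D. Tataru, Conserved energies for the cubic nonlinear Schr\"odinger equation in one dimension, \emph{Duke Math. J.} 167 (2018), 3207--3313.

\bibitem{KT2} H. Koch and D. Tataru, Multisolitons for the cubic NLS in 1-d and their stability, arXiv:2008.13352.

\bibitem{LP} S. Lafortune and D. E. Pelinovsky, Stability of smooth solitary waves in the $b$-Camassa--Holm equation, \emph{Phys. D} 440 (2022), 133477.

\bibitem{LLW1} J. Li, Y. Liu and Q. Wu, Spectral stability of smooth solitary waves for the Degasperis--Procesi equation, \emph{J. Math. Pures Appl.} 142 (2020), 298--314.

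\bibitem{LLW2} J. Li, Y. Liu and Q. Wu, Orbital stability of smooth solitary waves for the Degasperis--Procesi equation, \emph{Proc. Amer. Math. Soc.} 151 (2023), 151--160. Section numbers refer to arXiv:2002.01343.

\bibitem{LL} Z. Lin and Y. Liu, Stability of peakons for the Degasperis--Procesi equation, \emph{Comm. Pure Appl. Math.} 62 (2009), 125--146.

\bibitem{Y} Z. Yin, On the Cauchy problem for an integrable equation with peakon solutions, \emph{Illinois J. Math.} 47 (2003), 649--666.

\end{thebibliography}

\end{document}
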